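\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{\bf Radiationless transitions between standing waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Soffer's Petite Conjecture asserts that a regular localized solution of a dispersive equation is almost periodic in time, at least asymptotically. We show that it fails for a scalar autonomous nonlinear Schr\"odinger equation on the line. For every $r$ we construct a compactly supported perturbation of the quintic nonlinearity, arbitrarily small in $C^r$, for which the equation has a heteroclinic orbit between two different standing waves. The orbit decays exponentially in space, uniformly for all real times, so it neither absorbs nor emits radiation. All its Bohr--Fourier coefficients vanish. The proof treats the space variable as an evolution variable and constructs the nonlinearity together with the solution, so as to remove a continuum of oscillatory tails.
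\end{abstract}

\section{Introduction}

Solutions of a dispersive equation which stay localized for all times are the nonlinear counterpart of bound states. For a linear Schr\"odinger equation, the RAGE theorem shows that they are superpositions of eigenfunctions, and hence almost periodic in time. The {\em Petite Conjecture} of Soffer \cite{So06}, restated in \cite{So24}, extends this principle to nonlinear equations: a localized and sufficiently regular solution should be an (asymptotically) almost periodic function of time. Standing waves and the breathers of integrable equations obey this rule.

We examine the conjecture for the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
iu_t+u_{xx}+|u|^4u+g(|u|^2)u=0,\qquad (x,t)\in\R^2,
\end{equation}
where $g$ is real-valued. If $g=0$, there are standing waves $e^{ia^2t}a^{1/2}Q(ax)$, $a>0$, all of the same mass and energy, where
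\[
Q(x)=3^{1/4}\,{\rm sech}^{1/2}(2x),\qquad Q''-Q+Q^5=0 .
\]
The classical modulation ansatz (see \cite{FP}) lets $a$ depend on time:
\begin{equation}\label{ansatz}
u\approx e^{i\theta(t)}U,\qquad U=a^{1/2}Q(ax)\exp\Big(-\frac{i\dot a x^2}{4a}\Big),\qquad \dot\theta=a^2 .
\end{equation}
Direct differentiation gives
\begin{equation}\label{residual}
iU_t+U_{xx}-a^2U+|U|^4U=-\beta x^2U,\qquad \beta=\frac a4\,\frac{d^2}{dt^2}\frac1a .
\end{equation}
In the formal theory, a small $g$ supplies a force which balances this residual, and it can be chosen so that $a$ moves from one value to another. This does not yield a localized solution. A time harmonic $e^{i\omega t}$ behaves like $e^{\pm\sqrt\omega x}$ in the far field, and so it oscillates for every $\omega<0$. A non-periodic motion excites a continuum of such harmonics, and all their amplitudes have to vanish.

\begin{definition}
A continuous function $p:\R\to L^2(\R)$ is {\em almost periodic} if it is a uniform limit of finite sums $\sum e^{i\omega_jt}p_j$. A solution $u$ is {\em asymptotically almost periodic} as $t\to+\infty$ (or $t\to-\infty$) if $\|u(t)-p(t)\|_{L^2}\to0$ in this limit for some almost periodic $p$.
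\end{definition}

\begin{theorem}\label{main}
Fix an integer $r\ge2$ and $\eta>0$. There exist a real function $g\in C^r(\R)$ with
\[
{\rm supp}\,g\subset[\sqrt3,\sqrt3+\eta],\qquad \|g\|_{C^r}\le\eta,
\]
and a solution $u\in C^r(\R^2)$ of \eqref{NLS}, even in $x$, with the following properties.
\begin{itemize}
\item[(i)] $|\partial_x^i\partial_t^ju(x,t)|\le Ce^{-|x|/4}$ for all $(x,t)\in\R^2$ and $i+j\le r$.
\item[(ii)] There are a standing wave $e^{i\omega_+t}Q_+(x)$ of \eqref{NLS}, with $\omega_+>1$, $Q_+>0$ and $Q_+(0)>Q(0)$, a constant $\alpha\in\R$, and a smooth phase $\theta$ whose derivative increases from $1$ to $\omega_+$, such that in $H^1(\R)$
\[
\lim_{t\to-\infty}e^{-i\theta(t)}u(t)=Q,\qquad \lim_{t\to+\infty}e^{-i\theta(t)}u(t)=e^{i\alpha}Q_+ .
\]
\item[(iii)] For every $\omega\in\R$, $\ T^{-1}\int_0^Te^{-i\omega t}u(t)\,dt\to0$ in $H^1(\R)$ as $T\to\pm\infty$.
\end{itemize}
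In particular, neither $u$ nor $|u|$ is almost periodic, and $u$ is not asymptotically almost periodic in either time direction.
\end{theorem}

\begin{remark}
$\phantom{t}$

\noindent(a) Since $g=0$ on $[0,\sqrt3]$, the function $e^{it}Q$ is a standing wave of \eqref{NLS}. The solutions $u(x,t)$ and $\bar u(x,-t)$ form a heteroclinic cycle between the two standing waves.

\noindent(b) For small amplitudes, \eqref{NLS} is the quintic equation. The solution $u$ is unaffected if the nonlinearity is changed for $|u|^2>\sqrt3+\eta$, for instance if it is saturated so that all $H^1$ solutions are global.

\noindent(c) The function $g$ depends on $r$, and we do not claim that it is $C^\infty$. The modulus of $u$ converges as $t\to\pm\infty$, so the failure of {\em asymptotic} almost periodicity is caused by the phase. The failure of almost periodicity is visible in the modulus itself.
\end{remark}

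Earlier work related to Theorem \ref{main} falls into three groups. The first group supports the conjecture. Sigal \cite{Si} showed that periodic and quasi-periodic states are generically destroyed by coupling to radiation. Comech \cite{Co} proved, for a class of nonlinearities, that solutions with compact time spectrum are standing waves. Tao \cite{Tao} proved, in dimensions $d\ge5$, that localized solutions have precompact orbits. He calls this weaker property almost periodicity, and our solution has it. In his discussion of the compact attractor, he also raises the possibility that the unstable manifold of one soliton meets the stable manifold of another.

The second group constructs non-trivial motions near solitons. The threshold solutions of \cite{DR} converge to a standing wave in one time direction, but scatter or blow up in the other. Slow motion along a degenerate branch of standing waves is described on long finite time intervals in \cite{CP,CM}. In the recent examples of Chen, Holmer and Shen \cite{CHS} and of Chung and Han \cite{CH}, the solution keeps changing its shape after a free wave has been subtracted. Soffer \cite{So26} constructs a solution which has no free component in one time direction, but which spreads. None of these solutions is shown to be localized for all $t\in\R$. To our knowledge, Theorem \ref{main} gives the first solution of a scalar equation of the type \eqref{NLS} which is localized in both time directions and is not almost periodic.

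The third group concerns oscillatory tails. We use the spatial dynamics splitting of Fourier modes into exponential and oscillatory ones, as in \cite{GS,PS}, where the oscillatory modes are kept and shown to be small. For perturbed sine-Gordon breathers, the absence of tails was written as a family of conditions on the nonlinearity in \cite{BMW,De} and used to prove rigidity. Specially chosen point nonlinearities produce multi-frequency waves in \cite{KK}. We solve the conditions on the nonlinearity for a continuum of frequencies. The function $g$ acts only near the peak of the solution, and the height of the peak increases with time. Hence the term $g(|u|^2)u$ is close to a point source whose strength can be any real function of time. One such function is enough to remove all the tails.

The plan of the paper is the following. Section 2 sets up the problem on a half-line, with a compactified time. Section 3 solves the linearized problem with a point source. Section 4 shows how the nonlinearity produces a prescribed point source. Section 5 completes the proof of Theorem \ref{main} by a fixed point argument. Section 6 lists the questions that remain.

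\section{Spatial dynamics formulation}

Put $k=r+8$. We use two small parameters with $0<\eps\le\mu^2$, of which $\mu$ is chosen first. Constants denoted by $C$, or implied by $O(\cdot)$, depend only on $k$, while $C_\mu$ may also depend on $\mu$. Define a slow time $s\in(0,1)$ and the function $a$ in \eqref{ansatz} by
\begin{equation}\label{slow}
\dot s=\eps h(s),\quad s(0)=\tfrac12,\qquad h(s)=\exp\Big(-\frac1{s(1-s)}\Big),\qquad a=1+\mu s .
\end{equation}
We identify functions of $t\in\R$ with functions of $s$, so that $\partial_t=\eps h\partial_s$. The endpoints $s=0,1$ correspond to $t=-\infty,+\infty$.

We look for an even solution $u=e^{i\theta}w$, $w=U+v$, and work on $x\ge0$. Integrals in $x$ are taken over $[0,\infty)$. With $\delta$ the Dirac mass at $x=0$, we write
\[
\partial_x^2v=v_{xx}|_{x>0}+v_x(0)\,\delta .
\]
Thus the coefficient of $\delta$ in an equation prescribes the Neumann datum. Put
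\begin{equation}\label{zeta}
\zeta=\frac1\mu\Big(\frac{|w|^2}{\sqrt3}-1\Big),\qquad g(|w|^2)=G(\zeta),\qquad N=\frac12\int(|w|^2-Q^2)\,dx .
\end{equation}
We shall solve the modified equation
\begin{equation}\label{modified}
iw_t+\partial_x^2w-a^2w+|w|^4w+G(\zeta)w+iNQ=0 .
\end{equation}
The last term makes the linearized problem solvable at zero frequency. We show in Section 5 that it vanishes on the solution.

By \eqref{residual} and $\int|U|^2=\int Q^2$, equation \eqref{modified} is equivalent to
\begin{equation}\label{veq}
Lv+\Sigma=\cN(v),\qquad \Sigma=G(\zeta)w,
\end{equation}
where
\begin{align*}
Lv&=iv_t+\partial_x^2v-a^2v+Wv,\qquad Wv=Q^4(3v+2\bar v)+iQ\int Q\,{\rm Re}\,v\,dx,\\
\cN(v)&=\beta x^2U-\big[|w|^4w-|U|^4U-Q^4(3v+2\bar v)\big]-iQ\int\Big({\rm Re}\big((\bar U-Q)v\big)+\tfrac12|v|^2\Big)dx .
\end{align*}

Let $\cH^j$ be the space of $f\in H^j(0,1)$ with $f^{(i)}(0)=0$ for $i<j$, with norm $\|f\|_j=\|f^{(j)}\|_{L^2}$. We write $\partial_s^{-j}:L^2\to\cH^j$ for the inverse of $\partial_s^j$. For $j\ge1$, let $X_j$ be the space of continuous functions $v(x,s)$, and $Y_j$ the space of sources $F=F_{\rm reg}(x,s)+b(s)\delta$, with finite norms
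\[
\|v\|_{X_j}=\sup_xe^{x/4}\|v(x,\cdot)\|_j,\qquad
\|F\|_{Y_j}=\int e^{3x/4}\|F_{\rm reg}(x,\cdot)\|_j\,dx+\|b\|_j .
\]
The operator $W$ is bounded from $X_j$ to $Y_j$.

\begin{lemma}\label{nonlinear}
If $\|v\|_{X_k}\le1$, then
\[
\|\cN(v)\|_{Y_k}+\sup_x\|\cN(v)(x,\cdot)\|_k\le C\big(\eps^2+\mu\|v\|_{X_k}+\|v\|_{X_k}^2\big).
\]
\end{lemma}

\begin{proof}
The function $\beta$ is smooth in $s$, flat at $s=0$, and $\|\beta\|_k\le C\eps^2$. Each derivative of $U-Q$ in $(x,s)$ is $O(\mu e^{-7x/8})$. Hence the terms of $\cN$ which are linear in $v$ carry a factor $O(\mu)$. Every term decays at least like $e^{-7x/8}$; in particular, $|v|^4v=O(e^{-5x/4})$. Finally, multiplication is bounded from $H^k(0,1)\times\cH^k$ to $\cH^k$.
\end{proof}

We need Fourier multipliers in $t$ to act on the spaces $\cH^j$, which are defined by derivatives in $s$. A smooth function $m(\nu)$ is called a {\em symbol} if $|m^{(l)}(\nu)|\le C_l\langle\nu\rangle^{-l/2}$ for all $l\ge0$. On bounded functions of $t$ we define
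\[
m^0=m(-i\partial_t),\qquad m^1=e^{-i(\theta-t)}\,m(-i\partial_t)\,e^{i(\theta-t)} .
\]
The second version is adapted to $L$, because
\begin{equation}\label{conj}
i\partial_t-a^2=e^{-i(\theta-t)}(i\partial_t-1)e^{i(\theta-t)} .
\end{equation}

\begin{lemma}\label{multiplier}
Let $1\le j\le k+1$. In the operator norm of $\cH^j$,
\[
\|m^0\|\le C|m|,\qquad \|m^1-m^0\|\le C\mu|m|,
\]
where $|m|$ is the maximum of a fixed finite number of the constants $C_l$.
\end{lemma}

\begin{proof}
Let $\varphi_t$ be the flow of $h\partial_s$ on $[0,1]$. Since $|h'|\le Ch^{1/2}$, the function $h(\varphi_t)^{-1/2}$ is uniformly Lipschitz in $t$. Hence $\partial_s\varphi_t=h(\varphi_t)/h$ and its reciprocal are $O(\langle t\rangle^2)$. By differentiating $\log\partial_s\varphi_t=\int_0^th'(\varphi_{t'})\,dt'$, we see that all derivatives of $\varphi_t$ grow at most polynomially in $t$. Therefore the groups
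\[
T_0(t)f=f\circ\varphi_{\eps t},\qquad T_1(t)f=\exp\Big(i\int_0^t(a^2-1)\circ\varphi_{\eps t'}\,dt'\Big)\,T_0(t)f
\]
are bounded on $\cH^j$ by $C\langle t\rangle^n$, for some $n$ depending only on $k$.

The isometry $\partial_s^j:\cH^j\to L^2$ conjugates the generator $\eps h\partial_s$ of $T_0$ to the skew-adjoint operator $\eps(h\partial_s+h'/2)$ plus an operator of norm $O(\eps)$. Let $T$ be the unitary group on $\cH^j$ generated by the skew-adjoint part. The generators of $T_1$ and $T_0$ differ by $i(a^2-1)=O(\mu)$. Duhamel's formula gives
\begin{equation}\label{duhamel}
\|T_0(t)-T(t)\|\le C\eps|t|\langle t\rangle^{n},\qquad \|T_1(t)-T_0(t)\|\le C\mu|t|\langle t\rangle^{2n}.
\end{equation}

Suppose first that $m$ has compact support, and write $m(\nu)=\int\check m(t)e^{i\nu t}dt$. Then $m^i=\int\check m(t)T_i(t)\,dt$ for $i=0,1$, while $\|\int\check m(t)T(t)\,dt\|\le\sup_\nu|m(\nu)|$ by the spectral theorem. In view of \eqref{duhamel}, it suffices to show that $\|t^l\check m\|_{L^1}\le C|m|$ for $1\le l\le2n+1$. The dyadic piece $p$ of $m^{(l)}$ at $\langle\nu\rangle\sim2^q$ satisfies $\|p\|_{L^2}\le C|m|$ and $\|p'\|_{L^2}\le C2^{-q/2}|m|$. Thus
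\[
\|\check p\|_{L^1}\le C\|p\|_{L^2}^{1/2}\|p'\|_{L^2}^{1/2}\le C2^{-q/4}|m|,
\]
which is summable in $q$. A general symbol is treated by truncating it smoothly at large $|\nu|$ and passing to the weak limit.
\end{proof}

We shall apply this lemma to operator-valued symbols. Introduce the spaces of functions of $x$ alone,
\[
\cX=e^{-x/4}L^\infty,\qquad \cY=L^1(e^{3x/4}dx)\oplus\C\delta,\qquad \cZ=e^{-7x/8}L^\infty\oplus\C\delta\subset\cY .
\]
An operator from $\cY$ to $\cX$, $\cZ$ or $\C$ has a kernel whose weighted supremum is comparable to the operator norm. We apply Lemma \ref{multiplier} to this kernel at each pair of points and use Minkowski's inequality. It follows that the lemma holds for symbols with values in these three classes of operators, acting from $Y_j$ to $X_j$, $Y_j$ and $\cH^j$ respectively.

\section{Decaying solutions of the linearized system}

For a harmonic $e^{i\nu t}$, the operator $i\partial_t+\partial_x^2-1$ becomes $\partial_x^2-\tau$ with $\tau=1+\nu$. We invert it by the Neumann Green function if the solutions decay fast enough, and by integration from infinity otherwise. Let $\chi$ be smooth, with $\chi(\tau)=0$ for $\tau\le1/9$ and $\chi(\tau)=1$ for $\tau\ge1/4$. With $\kappa=\sqrt\tau$ and $F\in\cY$, put
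\begin{align*}
K_\tau F(x)&=-\chi(\tau)\int\frac{e^{-\kappa|x-y|}+e^{-\kappa(x+y)}}{2\kappa}\,dF(y)
+(1-\chi(\tau))\int_{y>x}\frac{\sinh\kappa(y-x)}{\kappa}\,dF(y),\\
J_\tau F&=(1-\chi(\tau))\int\cosh(\kappa y)\,dF(y).
\end{align*}

\begin{lemma}\label{green}
For all $\tau\in\R$ and $l\ge0$,
\begin{equation}\label{greenid}
(\partial_x^2-\tau)K_\tau F=F-(J_\tau F)\delta,
\end{equation}
\[
\|\partial_\tau^lK_\tau\|_{\cY\to\cX}\le C_l\langle\tau\rangle^{-(l+1)/2},\qquad
\|\partial_\tau^lJ_\tau\|_{\cY\to\C}\le C_l\langle\tau\rangle^{-l/2}.
\]
If $p=O(e^{-3x/4})$ and $F=(\partial_x^2-\tau)p\in\cY$, then $p=K_\tau F$.
\end{lemma}

\begin{proof}
The identity follows by differentiation. We have $\kappa\ge1/3$ in the first integral. In the other two, $|{\rm Re}\,\kappa|\le1/2$, and the kernels are entire in $\tau$. For large $|\tau|$, a derivative in $\tau$ produces a factor $O(|\tau|^{-1/2})$ and at most one power of $|x-y|$, $x+y$ or $y$. These powers are absorbed by the weights, since $1/3>1/4$ and $1/2<3/4$.

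For the last assertion, consider the two integral operators in $K_\tau$ without the cut-offs. If $\tau>1/9$, the first one gives a function which differs from $p$ by a bounded homogeneous solution with zero Neumann datum. If $\tau<1/4$, the second one gives a function which differs from $p$ by a homogeneous solution of order $e^{-3x/4}$. Both differences vanish.
\end{proof}

Freeze $a=1$ in $L$, and let $p$ and $q$ be the amplitudes of $e^{i\nu t}$ in $v$ and $\bar v$. With a point source of strength $\sigma$, we obtain the system
\begin{equation}\label{system}
\left\{\begin{aligned}
(\partial_x^2-1-\nu)p+Q^4(3p+2q)+inQ+\sigma\delta&=f_1,\\
(\partial_x^2-1+\nu)q+Q^4(2p+3q)-inQ+\sigma\delta&=f_2,
\end{aligned}\right.\qquad n=\frac12\int Q(p+q)\,dx .
\end{equation}
For $|\nu|>1$, the spatial dynamics has one stable, one unstable and two center directions at infinity. Since $\sigma$ is free, only one boundary condition remains at $x=0$, namely the one on $p'-q'$. The next lemma shows that the stable direction can always be used to satisfy it. Related comparison arguments exclude embedded eigenvalues in \cite{Pe,KS}.

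\begin{lemma}\label{fast}
Let $\nu\ne0$. On $x>0$, the two equations in \eqref{system} with $f_1=f_2=0$ and without the terms $\pm inQ$ have a solution $(p,q)=O(e^{-x})$ with $p'(0)\ne q'(0)$.
\end{lemma}

\begin{proof}
Exchanging $p$ and $q$, we may assume that $\nu>0$. Let $\kappa=\sqrt{1+\nu}$. No solution of the limiting system at infinity decays faster than $e^{-\kappa x}$. Hence the usual Volterra equation gives a real solution with $e^{\kappa x}(p,q,p',q')\to(1,0,-\kappa,0)$. The functions $P_\pm=p\pm q$ are positive for large $x$ and satisfy
\[
P_+''=(1-5Q^4)P_++\nu P_-,\qquad P_-''=(1-Q^4)P_-+\nu P_+ .
\]
For $\nu=0$, these two equations are solved by $Q_1=-Q'$ and by $Q$ respectively. Both functions are positive on $x>0$, and
\[
(P_+'Q_1-P_+Q_1')(x)=-\nu\int_x^\infty P_-Q_1,\qquad (P_-'Q-P_-Q')(x)=-\nu\int_x^\infty P_+Q .
\]
Let $(x_0,\infty)\subset(0,\infty)$ be the largest half-line on which both $P_\pm$ are positive. On it, $P_+/Q_1$ and $P_-/Q$ are decreasing. If $x_0>0$, both are therefore positive at $x_0$, which contradicts maximality. Thus $x_0=0$, and $P_-'(0)Q(0)=-\nu\int P_+Q<0$.
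\end{proof}

\begin{lemma}\label{inverse}
There is a symbol $S(\nu):\cY^2\to\cY^2\times\C$, $(f_1,f_2)\mapsto(F_1,F_2,\sigma)$, such that $p=K_{1+\nu}F_1$ and $q=K_{1-\nu}F_2$ solve \eqref{system}. Moreover, $(f_1,f_2)\mapsto(F_1-f_1,F_2-f_2)$ is a symbol with values in the operators from $\cY^2$ to $\cZ^2$.
\end{lemma}

\begin{proof}
After the substitution, the left-hand side of \eqref{system} defines a bounded operator $M(\nu):\cY^2\times\C\to\cY^2$ which is smooth in $\nu$. We need a right inverse of $M(\nu)$ with symbol bounds. The last assertion then follows from \eqref{system} and \eqref{greenid}, since the terms containing $Q$ or $\delta$ lie in $\cZ$.

\smallskip\noindent{\em Large frequencies.} For large positive $\nu$ we have $J_{1+\nu}=0$. Without the terms containing $Q$, the system reads
\[
F_1+\sigma\delta=f_1,\qquad F_2-(J_{1-\nu}F_2)\delta+\sigma\delta=f_2 .
\]
It is solved by $F_2=f_2$, $\sigma=J_{1-\nu}f_2$, $F_1=f_1-\sigma\delta$. By Lemma \ref{green}, the omitted terms are $O(\nu^{-1/2})$ times a symbol. A Neumann series and the Leibniz rule give a right inverse with symbol bounds. Large negative $\nu$ are symmetric.

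\smallskip\noindent{\em A fixed frequency.} Let $b_1,b_2$ be the coefficients of $\delta$ in $f_1,f_2$. Regard $n$ in the two equations as the constant defined by
\begin{equation}\label{ndef}
2n\Big(i\int Q^2dx-\nu\Big)=\int Q\,d(f_1-f_2).
\end{equation}
On $x>x_0$, with $x_0$ large, the terms containing $Q^4$ are small. A Neumann series therefore solves the two equations there, in the form $(K_{1+\nu}F_1,K_{1-\nu}F_2)$. Continue this solution to $[0,x_0]$ by the differential equations. This changes it by a function with bounded support, so by Lemma \ref{green} it is still of the same form. For the same reason, we may add any homogeneous solution of order $e^{-x}$.

It remains to achieve
\begin{equation}\label{two}
p'(0)-q'(0)=b_1-b_2,\qquad \int Q(p+q)\,dx=2n,
\end{equation}
because we can then put $\sigma=b_1-p'(0)$. Subtract the two equations, multiply by $Q$ and integrate over $x>0$. By \eqref{ndef},
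\[
Q(0)\big(p'(0)-q'(0)-b_1+b_2\big)+\nu\Big(\int Q(p+q)\,dx-2n\Big)=0 .
\]
If $\nu\ne0$, we obtain the first condition in \eqref{two} by adding a multiple of the solution in Lemma \ref{fast}. The second condition then follows. If $\nu=0$, the first condition holds automatically. We obtain the second one by adding a multiple of the homogeneous solution $(Q',Q')$, since $\int QQ'\,dx\ne0$. All these steps are bounded and linear in $(f_1,f_2)$.

\smallskip\noindent{\em Patching.} If $S_0$ is a right inverse of $M(\nu_0)$, then $S_0(M(\nu)S_0)^{-1}$ is a smooth right inverse for $\nu$ near $\nu_0$. A finite partition of unity in $\nu$ combines the local right inverses.
\end{proof}

\begin{corollary}\label{R}
For small $\mu$ there is a real-linear map $R:F\mapsto(v,\sigma)$, with $\sigma$ real-valued, such that
\[
Lv+\sigma\delta=F,\qquad \|v\|_{X_j}+\|\sigma\|_j\le C\|F\|_{Y_j},\qquad 1\le j\le k+1 .
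\]
The map is the same for all these $j$.
\end{corollary}

\begin{proof}
Apply $S(-i\partial_t)$ to $(F,\bar F)$, and call the result $(F_1,F_2,\sigma')$. Put $H=(F_1+\bar F_2)/2$ and $\sigma={\rm Re}\,\sigma'$. By Lemmas \ref{multiplier} and \ref{inverse}, $\|H\|_{Y_j}+\|\sigma\|_j\le C\|F\|_{Y_j}$. Let $K^i$ and $J^i$, $i=0,1$, be the operators associated with the symbols $K_{1+\nu}$ and $J_{1+\nu}$. The kernels are real, so $(p+\bar q)/2=K^0H$. Averaging the first equation in \eqref{system} with the conjugate of the second one gives
\[
H-(J^0H)\delta+WK^0H+\sigma\delta=F .
\]
For $v=K^1H$, the identities \eqref{conj} and \eqref{greenid} now yield
\[
Lv+\sigma\delta=F+\big((J^0-J^1)H\big)\delta+W(K^1-K^0)H .
\]
By Lemma \ref{multiplier}, the last two terms are bounded in $Y_j$ by $C\mu\|F\|_{Y_j}$. A Neumann series removes them.
\end{proof}

\section{Reduction of the nonlinearity to a point source}

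Let $\cK$ be the convex set of pairs $(v,\sigma)\in X_k\times\cH^k$, with $\sigma$ real-valued, such that
\begin{equation}\label{K}
\|v\|_{X_k}+\|\sigma\|_k\le\eps^{3/2},\qquad \|v\|_{W^{6,\infty}([0,\infty)\times[0,1])}\le\eps,\qquad v_x(0,\cdot)=0 .
\end{equation}
Fix $(v,\sigma)\in\cK$, and define $w$ and $\zeta$ as in Section 2. In this section we construct $G$ so that $\Sigma=G(\zeta)w$ can be replaced by $\sigma\delta$, up to a small error. We use the variable $z=x/\sqrt\mu$.

\begin{lemma}\label{geometry}
We have $\zeta<0$ for $z\ge1$. The functions $\zeta-s+2z^2$ and $w-Q(0)$ are $O(\mu)$ in $W^{6,\infty}([0,1]^2)$, and also in $H^k(0,1)$ with respect to $s$, uniformly in $z\in[0,1]$. On $[0,1]^2$,
\[
\zeta_z=-zd,\qquad d=4+O(\mu)\ \text{ in }W^{4,\infty}.
\]
The function $c(s)=\zeta(0,s)$ is an increasing diffeomorphism of $[0,1]$ onto $[0,c_1]$, with $c_1<3/2$.
\end{lemma}

\begin{proof}
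For $v=0$ we have $\zeta=\mu^{-1}(a\,{\rm sech}(2a\sqrt\mu z)-1)$. This function decreases in $z$, and on $[0,1]^2$ it equals $s-2z^2+O(\mu)$ with all derivatives. Likewise $U=Q(0)+O(\mu)$ there. By \eqref{K}, the contribution of $v$ to $\zeta$ is $O(\eps/\mu)=O(\mu)$. The formula for $\zeta_z$ follows from $\zeta_z(0,s)=0$. Finally, $c(0)=0$ because $v(\cdot,0)=0$.
\end{proof}

In particular, $\zeta\le0$ at $s=0$, and $\zeta\le c_1$ everywhere. Since $\zeta_s=1+O(\mu)$, composition with $\zeta(z,\cdot)$ is bounded from $L^2(-\infty,2)$ to $L^2(0,1)$.

Let $I^\gamma$ denote the Riemann--Liouville integral of order $\gamma$ with base point $0$. For $f\in L^2(\R)$ with compact support in $[0,\infty)$, put
\begin{equation}\label{Lambda}
\Lambda=\sqrt{8/\pi}\;I^{k-1/2}f,\qquad\text{so that}\qquad \|\Lambda\|_{H^{k-1}(-\infty,2)}\le C\|f\|_{L^2}.
\end{equation}
Suppose for the moment that $f\in C_c^\infty(0,\infty)$. The substitution $y=2\rho^2$ and the identity $I^{1/2}I^{1/2}=I^1$ give Abel's formula
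\begin{equation}\label{abel}
\int_0^\infty\Lambda^{(k)}(c-2\rho^2)\,d\rho=\sqrt{\pi/8}\;(I^{1/2}\Lambda^{(k)})(c)=f(c).
\end{equation}
We separate the term with the highest derivative of $\Lambda$ by writing
\begin{equation}\label{split}
\Lambda(\zeta)\frac{w}{Q(0)}=\Theta+\widetilde\Theta,\qquad
\Theta=\partial_s^{-k}\big(\Lambda^{(k)}(\zeta)\,b\big),\qquad b=\frac{\zeta_s^kw}{Q(0)} .
\end{equation}
Here $b=1+O(\mu)$ in $W^{5,\infty}([0,1]^2)$. The functions $\Theta$ and $\widetilde\Theta$ vanish for $z\ge1$. Define
\begin{equation}\label{Phi}
m(s)=\int_0^1\Theta\,dz,\qquad \Phi=\sqrt\mu\int_z^\infty(z'-z)\,\Theta(z',s)\,dz',
\end{equation}
so that
\begin{equation}\label{Phixx}
\partial_x^2\Phi=\mu^{-1/2}\Theta-m\delta .
\end{equation}
An integration by parts gives
\begin{equation}\label{Theta}
\partial_s^{k-1}\Theta=\Lambda^{(k-1)}(\zeta)\frac b{\zeta_s}-\partial_s^{-1}\Big(\Lambda^{(k-1)}(\zeta)\,\partial_s\frac b{\zeta_s}\Big),
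\end{equation}
and hence $\sup_z\|\Theta\|_{k-1}\le C\|f\|_{L^2}$. All the objects above are linear in $f$. They therefore extend by continuity to $f\in L^2$, and \eqref{Phixx} and \eqref{Theta} remain valid.

\begin{lemma}\label{flux}
$\ \sup_z\|\widetilde\Theta(z,\cdot)\|_k+\|m^{(k)}-f\circ c\|_{L^2}\le C\mu\|f\|_{L^2}$.
\end{lemma}

\begin{proof}
By density we may take $f\in C_c^\infty(0,\infty)$. The chain rule writes $\partial_s^k\widetilde\Theta$ as a sum of products of $\Lambda^{(i)}(\zeta)$, $i\le k-1$, with $s$-derivatives of $\zeta$ and $w$. Each product contains a derivative of $\zeta$ of order at least two, or a derivative of $w$ of order at least one. Such a factor is $O(\mu)$. The only factors which are controlled in $L^2$ but not in $L^\infty$ are $\Lambda^{(k-1)}(\zeta)$, $\partial_s^k\zeta$ and $\partial_s^kw$, and no two of them occur together. This proves the first bound.

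For the second bound, introduce $\rho\ge0$ by $\zeta(z,s)=c(s)-2\rho^2$. By Taylor's formula and Lemma \ref{geometry}, $\rho=z(1+O(\mu))$ in $W^{4,\infty}$. Thus
\[
m^{(k)}=\int\Lambda^{(k)}(c-2\rho^2)B(\rho,s)\,d\rho,\qquad B=b\,\frac{\partial z}{\partial\rho}=1+O(\mu)\ \text{ in }W^{2,\infty}_\rho .
\]
The integrand vanishes near the upper endpoint. By \eqref{abel}, replacing $B$ with $B(0,s)$ gives $B(0,s)f(c)$. In the remainder we integrate by parts, using
\[
\Lambda^{(k)}(c-2\rho^2)=-\frac1{4\rho}\,\partial_\rho\Lambda^{(k-1)}(c-2\rho^2).
\]
Since $(B-B(0,s))/\rho=O(\mu)$ in $W^{1,\infty}_\rho$, the remainder is at most
\[
C\mu\Big(|\Lambda^{(k-1)}(c)|+\int_0^2|\Lambda^{(k-1)}(c-2\rho^2)|\,d\rho\Big).
\]
By \eqref{Lambda}, its norm in $L^2(0,1)$ is at most $C\mu\|f\|_{L^2}$.
\end{proof}

The term $i\Phi_t$ in $L\Phi$ is at the borderline of regularity. We estimate it after applying $R$, by interpolating between $Y_{k-1}$ and $Y_{k+1}$.

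\begin{lemma}\label{corrector}
We have
\[
\|\Phi\|_{X_k}+\|\Phi\|_{Y_k}\le C\sqrt\mu\,\|f\|_{L^2},\qquad \|R(i\Phi_t)\|_{X_k\times\cH^k}\le C\eps\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Choose $\psi\in C_c^\infty(0,1)$ with $\int\psi=1$ and $\int y\psi(y)\,dy=0$. Put
\[
\psi_0=\psi,\qquad \psi_n=2^n\psi(2^n\cdot)-2^{n-1}\psi(2^{n-1}\cdot)\quad(n\ge1),\qquad f_n=\psi_n*f .
\]
Then $f_n\in C_c^\infty(0,\infty)$ and $\sum f_n=f$ in $L^2$. Let $\Lambda_n$ and $\Phi_n$ correspond to $f_n$. We claim that
\begin{equation}\label{dyadic}
\|\Lambda_n^{(k+l)}\|_{L^2(0,2)}\le\alpha_n2^{n(l+1/2)}\quad(|l|\le2),\qquad \sum_n\alpha_n^2\le C\|f\|_{L^2}^2 .
\end{equation}
For $n=0$ this is immediate. For $n\ge1$, the Fourier transform of $\Lambda_n^{(k+l)}$ is a constant times
\[
(i\xi)^{l+1/2}\big(\hat\psi(2^{-n}\xi)-\hat\psi(2^{1-n}\xi)\big)\hat f(\xi).
\]
Since $\hat\psi(\xi)-\hat\psi(2\xi)=O(\xi^2)$, Plancherel's theorem gives \eqref{dyadic}.

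For $i=0,1,2$, the function $\mu^{-1/2}\partial_s^{k+i}\Phi_n$ is a sum of integrals
\[
\int_z^1(z'-z)\,\Lambda_n^{(k+l)}(\zeta)\,b_l\,dz',\qquad 0\le l\le i,
\]
where $b_l$ is bounded together with two derivatives in $z'$. We estimate each integral in $L^2(0,1)$ with respect to $s$. Put $z_0=\max(z,2^{-n/2})$.

The part over $(z,z_0)$ is $O(\alpha_n2^{n(l-1/2)})$, and it is absent if $z\ge2^{-n/2}$. On $(z_0,1)$ we integrate by parts twice, using
\[
\Lambda_n^{(j+1)}(\zeta)=-(z'd)^{-1}\partial_{z'}\Lambda_n^{(j)}(\zeta).
\]
There are no contributions from $z'=1$. The first boundary term has modulus $|(z_0-z)\,b_l\,\Lambda_n^{(k+l-1)}(\zeta)|/(z_0d)$. It is again $O(\alpha_n2^{n(l-1/2)})$, and it is absent if $z\ge2^{-n/2}$. The remaining terms contain $\Lambda_n^{(k+l-2)}(\zeta)$ and the coefficient
\[
\frac1{z'd}\,\partial_{z'}\frac{(z'-z)b_l}{z'd}=O(z'^{-2}),
\]
whose derivative is $O(z'^{-3})$. They are therefore $O(z_0^{-2}\alpha_n2^{n(l-3/2)})$. Altogether,
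\begin{equation}\label{Phin}
\|\Phi_n(x,\cdot)\|_{k+i}\le C\sqrt\mu\;\frac{\alpha_n2^{n(i-1/2)}}{1+2^nz^2},\qquad i=0,1,2 .
\end{equation}
Taking $i=0$ and summing over $n$ proves the first assertion, since $\Phi$ is supported in $x\le\sqrt\mu$.

Integration of \eqref{Phin} in $x$ gives $\|\Phi_n\|_{Y_{k+i}}\le C\alpha_n2^{n(i-1)}$. As $\partial_t=\eps h\partial_s$, we obtain
\[
\|\partial_t\Phi_n\|_{Y_{k\pm1}}\le C\eps\alpha_n2^{\pm n}.
\]
By Corollary \ref{R}, the pair $(v_n,\sigma_n)=R(i\partial_t\Phi_n)$ obeys the same bounds in $X_{k\pm1}\times\cH^{k\pm1}$. The series of these pairs converges to $R(i\Phi_t)$ at the level $k-1$.

It remains to show that $\|y_n\|_{k\pm1}\le\alpha_n2^{\pm n}$ implies $\|\sum y_n\|_k^2\le C\sum\alpha_n^2$. We then apply this to $\sigma_n$ and to $e^{x/4}v_n(x,\cdot)$ for each $x$. Interpolation gives
\[
\|y_n\|_k\le C\alpha_n,\qquad |y_n^{(k)}(1)|\le C\alpha_n2^{n/2},\qquad |y_n^{(k-1)}(1)|\le C\alpha_n2^{-n/2}.
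\]
For $n\le n'$, one integration by parts then yields
\[
|(y_n^{(k)},y_{n'}^{(k)})_{L^2}|\le C\alpha_n\alpha_{n'}2^{-(n'-n)/2}.
\]
Schur's test completes the proof.
\end{proof}

We now choose the nonlinearity. Put
\begin{equation}\label{G}
f=(\sigma\circ c^{-1})^{(k)}\ \text{ on }(0,c_1),\qquad f=0\ \text{ elsewhere},\qquad G=\frac{\Lambda}{\sqrt\mu\,Q(0)} .
\end{equation}
The function $G$ is real-valued and vanishes on $(-\infty,0]$.

\begin{corollary}\label{source}
With this choice, $\|G\|_{C^{k-2}(-\infty,2]}\le C_\mu\|\sigma\|_k$, and
\[
\Sigma=L\Phi+\sigma\delta+E,\qquad \|\Phi\|_{X_k}+\|RE\|_{X_k\times\cH^k}\le C\sqrt\mu\,\|\sigma\|_k .
\]
\end{corollary}

\begin{proof}
Since $c'=1+O(\mu)$ in $H^{k-1}$, the chain rule gives
\[
\|f\|_{L^2}\le C\|\sigma\|_k,\qquad \|f\circ c-\sigma^{(k)}\|_{L^2}\le C\mu\|\sigma\|_k .
\]
The bound on $G$ follows from \eqref{Lambda}, and Lemma \ref{flux} gives $\|m-\sigma\|_k\le C\mu\|\sigma\|_k$. By \eqref{split} and \eqref{Phixx}, the stated identity holds with
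\begin{equation}\label{E}
E=(m-\sigma)\delta+\mu^{-1/2}\widetilde\Theta+(a^2-W)\Phi-i\Phi_t .
\end{equation}
As $dx=\sqrt\mu\,dz$, Lemmas \ref{flux} and \ref{corrector} bound the first three terms in $Y_k$ by $C\sqrt\mu\,\|\sigma\|_k$. We apply Corollary \ref{R} to these terms and Lemma \ref{corrector} to the last one.
\end{proof}

\section{Construction of the heteroclinic orbit}

\begin{theorem}\label{fixed}
If $\mu$ is small and $\eps$ is small depending on $\mu$, there is a pair $(v,\sigma)\in\cK$ such that $w=U+v$ solves \eqref{modified}, with $G$ given by \eqref{G}.
\end{theorem}

\begin{proof}
Given $(v,\sigma)\in\cK$, define $\Sigma$, $\Phi$ and $E$ as in Section 4, and put
\[
(v_1,\sigma_1)=R\big(\cN(v)-E\big),\qquad \tilde v=v_1-\Phi .
\]
By Corollaries \ref{R} and \ref{source},
\begin{equation}\label{iterate}
L\tilde v+\Sigma=\cN(v)+(\sigma-\sigma_1)\delta .
\end{equation}
In particular $\tilde v_x(0,\cdot)=\sigma-\sigma_1$. To restore the Neumann condition, take $\chi_0\in C_c^\infty(\R)$ equal to one near the origin, and define
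\[
\mathcal T(v,\sigma)=(v_2,\sigma_1),\qquad v_2=\tilde v-(\sigma-\sigma_1)\,x\,\chi_0(x/\mu).
\]
At a fixed point of $\mathcal T$ we have $\sigma_1=\sigma$ and $\tilde v=v$, so \eqref{iterate} becomes \eqref{veq}.

\smallskip\noindent{\em The map $\mathcal T$ preserves $\cK$.} Lemma \ref{nonlinear}, Corollaries \ref{R} and \ref{source}, and the bound $x\chi_0(x/\mu)=O(\mu)$ give
\[
\|\tilde v\|_{X_k}+\|v_2\|_{X_k}+\|\sigma_1\|_k\le C\big(\eps^2+\sqrt\mu\,\eps^{3/2}\big)\le\eps^{3/2}.
\]
For the second condition in \eqref{K}, we write \eqref{iterate} on $x>0$ as
\begin{equation}\label{xx}
\tilde v_{xx}=-i\eps h\tilde v_s+a^2\tilde v-W\tilde v-\Sigma+\cN(v).
\end{equation}
The right-hand side is $O(C_\mu\eps^{3/2})$ in $\cH^{k-1}$, uniformly in $x$. Hence $\partial_s^j\tilde v$ and $\partial_s^j\tilde v_{xx}$ are $O(C_\mu\eps^{3/2})$ for $j\le6$, and by interpolation in $x$ so is $\partial_s^j\tilde v_x$. From \eqref{K} and Corollary \ref{source} we also have
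\[
\|\cN(v)\|_{W^{4,\infty}}\le C\mu\eps,\qquad \|\Sigma\|_{W^{4,\infty}}\le C_\mu\eps^{3/2}.
\]
For $i\ge2$ and $i+j\le6$, apply $\partial_x^{i-2}\partial_s^j$ to \eqref{xx} and argue by induction on $i$. This bounds $\tilde v$ in $W^{6,\infty}$. The correction $v_2-\tilde v$ is $O(C_\mu\eps^{3/2})$ in the same norm, so
\[
\|v_2\|_{W^{6,\infty}}\le C\mu\eps+C_\mu\eps^{3/2}\le\eps .
\]
The third condition in \eqref{K} holds by construction.

\smallskip\noindent{\em Compactness and continuity.} Give $\cK$ the topology of uniform convergence. The conditions \eqref{K} are closed, and they imply equicontinuity and uniform decay in $x$. Thus $\cK$ is compact.

Let $(v^n,\sigma^n)\to(v,\sigma)$ in $\cK$. By interpolation, $v^n\to v$ in $C^5$, and in $\cH^{k-1}$ uniformly in $x$. Dominated convergence gives $\cN(v^n)\to\cN(v)$ in $Y_1$. The functions $f^n$ in \eqref{G} are bounded in $L^2$ and supported in $[0,c_1^n]$, where $c_1^n\to c_1$. Their $k$-fold primitives converge to $\sigma\circ c^{-1}$ locally uniformly on $[0,c_1)$. Hence $f^n\rightharpoonup f$ in $L^2$. Since $I^{1/2}$ is compact on $L^2(0,2)$, it follows that $\Lambda^n\to\Lambda$ in $H^{k-1}(0,2)$.

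By \eqref{Theta}, $\Theta^n\to\Theta$ in $\cH^{k-1}$, uniformly in $z$. Now \eqref{split}, \eqref{Phi} and \eqref{E} show that $\Phi^n\to\Phi$ uniformly and $E^n\to E$ in $Y_1$. Corollary \ref{R} with $j=1$ implies that $\mathcal T$ is continuous. Schauder's theorem provides a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the solution of Theorem \ref{fixed}, with $2\sqrt3\,\mu\le\eta$. Multiply \eqref{modified} by $\bar w$, integrate, and take the imaginary part. Since $G$ is real and $w_x(0,\cdot)=0$,
\[
\frac{dN}{dt}=-N\int Q\,{\rm Re}\,w\,dx .
\]
The integral is at least $\frac12\int Q^2dx$. A non-zero $N$ would therefore grow exponentially as $t\to-\infty$. But $N$ is bounded, so $N\equiv0$.

Let $\chi_1$ be smooth, equal to one on $(-\infty,3/2]$ and to zero on $[2,\infty)$. Define
\[
g\big(\sqrt3(1+\mu y)\big)=\chi_1(y)G(y).
\]
Then $g$ is supported in $[\sqrt3,\sqrt3+\eta]$, and $\|g\|_{C^{k-2}}\le C_\mu\eps^{3/2}\le\eta$ for small $\eps$. As $\zeta<3/2$, we have $g(|w|^2)=G(\zeta)$. After even extension in $x$, the function $u=e^{i\theta}w$ solves \eqref{NLS}.

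Since $v\in X_k$, we have $\partial_s^jw=O(e^{-|x|/4})$ for $j\le k-1$. The equation
\begin{equation}\label{weq}
w_{xx}=-i\eps hw_s+a^2w-|w|^4w-g(|w|^2)w
\end{equation}
gives the same bound for $\partial_s^jw_{xx}$, and then by interpolation for $\partial_s^jw_x$, if $j\le k-2$. Induction on $i$ in \eqref{weq} gives $\partial_x^i\partial_s^jw=O(e^{-|x|/4})$ for $i+j\le k-2$. This proves that $u\in C^r$ and that (i) holds.

In particular, $s\mapsto w(\cdot,s)$ is continuous from $[0,1]$ to $H^1(\R)$, and $w(\cdot,0)=Q$. Since $h(1)=0$, the function $w(\cdot,1)$ solves the standing wave equation with $\omega_+=(1+\mu)^2$. It solves a linear equation with a real coefficient and has zero derivative at the origin, so it equals $e^{i\alpha}Q_+$ with $Q_+$ real and $Q_+(0)>0$. The first integral of the standing wave equation vanishes on decaying solutions. A zero of $Q_+$ would thus be a double zero, and so $Q_+>0$. Moreover $Q_+(0)^2=\sqrt3(1+\mu c_1)>Q(0)^2$. As $\dot\theta=a^2$, this proves (ii).

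By (ii), property (iii) reduces to
\begin{equation}\label{vdc}
\int_0^Te^{i(\theta(t)-\omega t)}\,dt=o(|T|)\qquad\text{as }T\to\pm\infty .
\end{equation}
Since $h\le C(1-s)^3$, we have $1-s(t)\ge c_0t^{-1/2}$ for large $t$, with some $c_0>0$. Hence $\omega_+-\dot\theta\ge\mu c_0t^{-1/2}$. For every $\omega$, the monotone function $\dot\theta-\omega$ therefore satisfies $|\dot\theta-\omega|\ge\mu c_0T^{-1/2}$ on an interval $[T_0,T]$, with $T_0$ independent of $T$. Van der Corput's lemma bounds the integral in \eqref{vdc} by a constant times $T^{1/2}$. The case $T\to-\infty$ follows in the same way from $h\le Cs^3$.

Finally, suppose that $u-p\to0$ in $L^2$ in one time direction, with $p$ almost periodic. By (iii), all Bohr--Fourier coefficients of $p$ vanish, and so $p=0$ by Bohr's uniqueness theorem. This contradicts $\|u(t)\|_{L^2}=\|Q\|_{L^2}$. Thus $u$ is not asymptotically almost periodic, and in particular it is not almost periodic. The modulus $|u|$ is not almost periodic either, because it has the two different limits $Q$ and $Q_+$.
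\end{proof}

\section{Discussion}

Theorem \ref{main} shows that exponential localization for all times does not force almost periodicity, even for a scalar equation without a potential and with a nonlinearity arbitrarily close to a pure power. Thus the nonlinear analogue of the RAGE theorem in the Petite Conjecture needs a further hypothesis on the nonlinearity. The function $g$ is tuned to the orbit, and we make no claim about generic or analytic nonlinearities.

Two restrictions come from the method. First, the smallness of $\mu$ and $\eps$ depends on $k$, so we obtain every finite order of smoothness but not $C^\infty$. Second, dimension one is used in the comparison argument of Lemma \ref{fast}, and in the boundedness of the response to a point source.

It also remains open whether a localized solution of \eqref{NLS} can have a modulus which is not asymptotically almost periodic. A natural candidate is a solution which follows the heteroclinic cycle of Remark 1(a) forever, with longer and longer stays near each standing wave. Its construction would require a lower bound on the radiation of the orbits close to the cycle, which we have not proved.

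\end{document}
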